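# Equivariant ideals of polynomials, one variable at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh and Lasota extended Hilbert's Basis Theorem to polynomials whose variables come from a totally ordered, $\omega$-well structured relational structure: over a Noetherian commutative ring, every ideal invariant under embeddings of the structure is finitely generated up to these embeddings. We give a short proof of this theorem that uses no order on monomials and no Gröbner theory. Its only algebraic ingredient is the least-degree argument for polynomials in a single variable. As an application, we remove the order assumption from their theorem on chains of equivariant vector spaces.

## 1 Introduction

Hilbert's Basis Theorem says that if a commutative ring $R$ is *Noetherian*, that is, has only finitely generated ideals, then so is $R[a]$. Applied once per variable, it covers any finite number of variables. For infinitely many variables the conclusion fails, as the ideal generated by all of them shows. Ghosh and Lasota [6] recover it in the following setting:

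- The variables form a relational structure $\mathcal A$.
- Only *equivariant* ideals are considered, namely those closed under renaming variables along embeddings $\mathcal A\to\mathcal A$.
- A generator may be used together with all its renamings.

**Example 1.** Let the variables be the points of the rational order, and let the coefficients be integers. Substitute a single variable $t$ for all variables. The polynomials sent to $0$ form an equivariant ideal $I$, and those sent to multiples of $2t$ form a larger one, $J$. Neither is finitely generated in the usual sense. Up to renaming, however, $I$ is generated by $b-a$, and $J$ by $b-a$ and $2a$, for any fixed variables $a\prec b$. ◁

**Contribution.** We give a new proof of the equivariant Hilbert Basis Theorem [6, Theorem 12], with its hypotheses unchanged. The observation behind it is that Hilbert's argument can still be applied one variable at a time.

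Given ideals $I\subsetneq J$, we pass to finitely many variables in which they differ. We remove these variables one by one, keeping the inclusion strict and recording one exponent at each step. What remains is a strict inclusion between ideals of the coefficient ring. The recorded exponents form a labelled finite set, which is exactly the kind of object that the hypothesis on $\mathcal A$ concerns.

The proof in [6] introduces three orders on monomials and extends them to pairs consisting of a monomial and a set of variables. It shows that one extension is well founded and that another is a well quasi order, and then cancels leading terms in a minimally chosen sequence of polynomials. Here one lemma on univariate polynomials, iterated, replaces all of these steps.

The total order needs to be respected by embeddings at just one point of our proof. In bounded degree this point can be bypassed, which strengthens [6, Theorem 27]. We do not treat the algorithmic results of [6], for which see also [7].

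**Structure of the paper.** Section 2 fixes the definitions. Section 3 proves the theorem and its partial converse, and Section 4 gives the application. No proof relies on a cited result.

**Related research.** Finite generation up to symmetry goes back to Cohen [3], and was developed by Aschenbrenner and Hillar [2] and by Hillar and Sullivant [8]; see the survey [4].

The closest earlier proof, and the shortest we know, is that of Laudone and Snowden [9, Section 2], written for coefficients in a field. Like ours, it restricts ideals to finite sets of variables and compares labelled finite sets. It then forms lexicographic initial ideals, classifies systems of monomial ideals, and invokes the Gröbner lemma that nested ideals with equal initial ideals coincide. We need none of these three steps, and we handle Noetherian rings at no extra cost.

Our ingredients are classical. Lemma 5 comes from the textbook proof of Hilbert's theorem [11, Chapter IV, §1]. When unfolded, Definition 6 describes an ideal of lexicographic leading coefficients, so the invariant is a familiar one; the saving is in what has to be defined and proved about it. Recursive descriptions of lexicographic leading terms are known for finitely many variables, for instance from [5]. Combining a well quasi order with the chain condition on coefficients is also standard, as in [10]. Section 4 adapts a colouring due to Ai and Shi [1].

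## 2 Preliminaries

We follow the terminology of [6]. A *domain* is a countable relational structure $\mathcal A=(A,r_1,\dots,r_n)$. A relation is *definable* if it is a Boolean combination of $r_1,\dots,r_n$, and equality is assumed to be definable. An *embedding* is a map $\iota:A\to A$ preserving each $r_i$ and its complement. In particular, embeddings are injective. The domain is *totally ordered* if some total order $\preceq$ on $A$ is definable, and then every embedding is strictly increasing.

**Equivariant Noetherianity.** Let $\mathbb K$ be a commutative ring with unit. We write $\mathbb K[\mathcal A]$ for the ring of polynomials in the variables $A$, and $\mathbb K[B]$ for the subring in the variables $B\subseteq A$. An embedding acts on $\mathbb K[\mathcal A]$ by renaming variables and fixing coefficients.

An ideal $I$ is *equivariant* if $\iota(I)\subseteq I$ for all embeddings $\iota$. The least equivariant ideal containing a set $F$ is denoted $\langle F\rangle$. The ring $\mathbb K[\mathcal A]$ is *equivariantly Noetherian* if every equivariant ideal equals $\langle F\rangle$ for some finite $F$.

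As for ordinary ideals, this holds exactly when there is no infinite strictly increasing chain of equivariant ideals. Indeed, inside an ideal that is not finitely generated, adding generators one at a time produces such a chain. Conversely, the union of such a chain is not finitely generated, since each of its finite subsets lies in one member of the chain.

**Well structured domains.** A *labelling* is a function $\ell:B\to\mathbb N=\{0,1,\dots\}$ on a finite set $B\subseteq A$. For labellings $\ell:B\to\mathbb N$ and $\ell':B'\to\mathbb N$, we write $\ell\rightsquigarrow\ell'$ if some embedding $\iota$ satisfies
$$\iota(B)\subseteq B'\qquad\text{and}\qquad \ell(b)\le\ell'(\iota(b))\ \text{ for all } b\in B.$$
The domain is *$\omega$-well structured* if every infinite sequence $\ell_1,\ell_2,\dots$ of labellings has a *dominating pair*, that is, indices $i<j$ with $\ell_i\rightsquigarrow\ell_j$.

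## 3 Equivariant Noetherianity

The following are Theorems 11 and 12 of [6]. The second is our main goal, and the first is included for completeness.

**Theorem 2.** *A domain $\mathcal A$ is $\omega$-well structured whenever $\mathbb K[\mathcal A]$ is equivariantly Noetherian for some nonzero commutative ring $\mathbb K$.*

**Theorem 3.** *Let $\mathbb K$ be a Noetherian commutative ring, and let $\mathcal A$ be a totally ordered, $\omega$-well structured domain. Then $\mathbb K[\mathcal A]$ is equivariantly Noetherian.*

**Remark 4.** The conclusion of Theorem 3 passes to every reduct of $\mathcal A$, that is, to every domain on $A$ whose relations are definable in $\mathcal A$. An ideal equivariant for the reduct is equivariant for $\mathcal A$, so the chain condition is inherited.

**Removing one variable.** Let $R$ be a commutative ring. For any set $X\subseteq R[a]$ and any $d\in\mathbb N$, collect the coefficients of $a^d$ in the members of $X$ of degree at most $d$:
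$$X/a^d\ =\ \{\,r_d \mid r_0,\dots,r_d\in R,\ \ r_da^d+\dots+r_1a+r_0\in X\,\}.$$
If $X$ is an ideal of $R[a]$, then $X/a^d$ is an ideal of $R$, since taking a coefficient is $R$-linear. Note that $X/a^0=X\cap R$.

**Lemma 5.** *Let $Y$ be an ideal of $R[a]$, and let $X\subseteq Y$.*

1. *If $d\le e$, then $X/a^d\subseteq Y/a^e$.*
2. *If $X$ is an ideal and $X\ne Y$, then $X/a^d\subsetneq Y/a^d$ for some $d$.*

*Proof.* For the first part, multiply by $a^{e-d}$. For the second, take $f\in Y\setminus X$ of least degree $d$. Its leading coefficient lies in $Y/a^d$. If some $g\in X$ placed it in $X/a^d$ as well, then $f-g\in Y\setminus X$ would have smaller degree. ∎

**Removing all variables.** Fix a total order $\preceq$ on $A$.

**Definition 6.** Let $I$ be an ideal of $\mathbb K[\mathcal A]$, and let $\ell$ be a labelling of $B=\{a_1\succ\dots\succ a_k\}$. Put
$$I/\ell\ =\ (I\cap\mathbb K[B])\,/\,a_1^{\ell(a_1)}\,/\cdots/\,a_k^{\ell(a_k)},$$
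evaluated from left to right. The $i$-th step produces an ideal of $R=\mathbb K[a_{i+1},\dots,a_k]$, so $I/\ell$ is an ideal of $\mathbb K$. ◁

**Lemma 7 (Separation).** *If $I\subsetneq J$ are ideals of $\mathbb K[\mathcal A]$, then $I/\ell\subsetneq J/\ell$ for some labelling $\ell$.*

*Proof.* Let $B$ be the set of variables of some polynomial in $J\setminus I$. Then $I\cap\mathbb K[B]\subsetneq J\cap\mathbb K[B]$. Apply Lemma 5(2) to the variables of $B$ in decreasing order, labelling each with the exponent $d$ obtained for it. ∎

**Lemma 8 (Monotonicity).** *Suppose that all embeddings are increasing. If $I\subseteq J$ are equivariant ideals and $\ell\rightsquigarrow\ell'$, then $I/\ell\subseteq J/\ell'$.*

*Proof.* Let $\iota$ witness $(\ell:B\to\mathbb N)\rightsquigarrow(\ell':B'\to\mathbb N)$. By equivariance,
$$\iota(I\cap\mathbb K[B])\ \subseteq\ J\cap\mathbb K[B'].$$
Remove the variables of $B'$ from both sides, in decreasing order. On the right, use the exponents $\ell'$. On the left, use $\ell(b)$ at $\iota(b)$, and $0$ outside $\iota(B)$. The left exponent never exceeds the right one, so Lemma 5(1) preserves the inclusion at every step.

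The right side becomes $J/\ell'$. On the left, the steps outside $\iota(B)$ change nothing, as their variables do not occur there. The other steps are those defining $I/\ell$, renamed by $\iota$, and they come in the same order because $\iota$ is increasing. So the left side becomes $I/\ell$. ∎

**Proof of Theorem 3.** Let $\preceq$ be the definable order, and suppose that $I_1\subsetneq I_2\subsetneq\cdots$ are equivariant ideals. Lemma 7 gives labellings $\ell_n$ with $I_n/\ell_n\subsetneq I_{n+1}/\ell_n$. For every dominating pair $i<j$, Lemma 8 yields
$$I_i/\ell_i\ \subsetneq\ I_{i+1}/\ell_i\ \subseteq\ I_j/\ell_j .$$
Only finitely many indices fail to begin a dominating pair, since otherwise their labellings would form an infinite sequence without one. Starting beyond these indices and following dominating pairs, we obtain an infinite strictly increasing chain of ideals of $\mathbb K$. This is impossible, as $\mathbb K$ is Noetherian. ∎

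**Example 9.** In Example 1 we have $I\cap\mathbb Z[b]=0$ and $J\cap\mathbb Z[b]=2b\,\mathbb Z[b]$. The labelling $\ell=(b\mapsto1)$ therefore separates the two ideals: $I/\ell=0$ and $J/\ell=2\mathbb Z$. For $\ell'=(b\mapsto1,\ a\mapsto0)$, the polynomial $b-a$ gives $I/\ell'=J/\ell'=\mathbb Z$. So a variable labelled $0$ is different from an absent one. ◁

**Proof of Theorem 2.** As in [6], we use ideals generated by monomials. For $\ell:B\to\mathbb N$, put $m_\ell=\prod_{b\in B}b^{\ell(b)+1}$. An embedding $\iota$ witnesses $\ell\rightsquigarrow\ell'$ exactly when $\iota(m_\ell)$ divides $m_{\ell'}$.

Given $\ell_1,\ell_2,\dots$, the chain condition provides $j$ with $m_{\ell_j}\in\langle m_{\ell_1},\dots,m_{\ell_{j-1}}\rangle$. Every monomial with a nonzero coefficient in a member of this ideal is divisible by some $\iota(m_{\ell_i})$ with $i<j$. Since $1\neq0$ in $\mathbb K$, this applies to $m_{\ell_j}$, and so $\ell_i\rightsquigarrow\ell_j$. ∎

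## 4 Application: Orbit-finitely generated vector spaces

Let $\mathbb K$ be a field, and let $\mathrm{Lin}(A^d)$ be the vector space with basis $A^d$, on which embeddings act coordinatewise. A subspace is *equivariant* if every embedding maps it into itself.

The next statement is proved in [6, Theorem 27] for reducts of totally ordered, $\omega$-well structured domains. Ai and Shi [1, Theorem 1.7] prove a related result without an order, assuming a well quasi order under colour-preserving maps for every finite set of colours. We use their colouring, and observe that it suffices for suitably numbered colours not to decrease.

**Theorem 10.** *For every $\omega$-well structured domain $\mathcal A$, ordered or not, $\mathrm{Lin}(A^d)$ has no infinite strictly increasing chain of equivariant subspaces.*

*Proof.* Following [6], encode $(a_1,\dots,a_d)$ as the monomial $\prod_i a_i^{2^{i-1}}$. This encoding is injective and commutes with embeddings. It therefore suffices to rule out a chain $V_1\subsetneq V_2\subsetneq\cdots$ of equivariant vector spaces of polynomials of degree below $2^d$.

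Fix an arbitrary total order on $A$. Definition 6 makes sense for vector spaces, and each of its steps then produces a vector space. Lemmas 5(2) and 7 also hold for vector spaces, since their proofs use only subtraction. Hence there are labellings $\ell_n:B_n\to\mathbb N$ with
$$V_n/\ell_n=0\qquad\text{and}\qquad V_{n+1}/\ell_n=\mathbb K.$$

The monomial $\prod_b b^{\ell_n(b)}$ occurs in a member of $V_{n+1}$, so the labels of $\ell_n$ sum to less than $2^d$. Thus, for infinitely many $n$, the nonzero labels read from the largest variable down form the same sequence $e_1,\dots,e_k$. For each such $n$, list $B_n$ in decreasing order as
$$Z_0,\ c_1,\ Z_1,\ \dots,\ c_k,\ Z_k,$$
where $c_s$ has label $e_s$ and the possibly empty blocks $Z_s$ have label $0$. Define a second labelling of $B_n$, equal to $s$ on $Z_s$ and to $k+s$ at $c_s$.

Take a dominating pair $i<j$ for the second labellings, witnessed by $\iota$, and mark the parts of $B_j$ with primes. As $\iota$ is injective and does not decrease these labels, we get $\iota(c_s)=c'_s$ for $s=k,\dots,1$ in turn. Consequently $\iota(Z_s)\subseteq Z'_s\cup\dots\cup Z'_k$ for every $s$.

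Now compute $V_{i+1}/\ell_i$ and $V_j/\ell_j$ side by side. Initially $\iota$ maps $V_{i+1}\cap\mathbb K[B_i]$ into $V_j\cap\mathbb K[B_j]$, and it keeps mapping the first space into the second:

- The variables $c_s$ and $c'_s=\iota(c_s)$ are removed with the same exponent $e_s$.
- Removing $Z_s$ and $Z'_s$ only discards the polynomials that use these variables. A survivor in the first space uses only $c_{s+1},Z_{s+1},\dots,c_k,Z_k$. Its image therefore avoids $Z'_s$ and survives too.

At the end we obtain $\mathbb K=V_{i+1}/\ell_i\subseteq V_j/\ell_j=0$, a contradiction. ∎
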